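\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Li}{{\rm Li}}
\newcommand{\bare}{{\rm bare}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\Large \bf Soft and next-to-leading collinear corrections\\[1mm] to all orders for $b{\bar b} \rightarrow H^- W^+$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the threshold resummation for $b{\bar b}\to H^-W^+$ in single-particle-inclusive kinematics in two directions. At leading power we identify the soft function to all orders, including a dependence on transverse momentum that earlier formulas miss, and we express all plus distributions through N$^4$LO in terms of the virtual corrections. At next-to-leading power we sum in closed form both the leading and the next-to-leading collinear logarithms, $\alpha_s^n\ln^{2n-1}s_4$ and $\alpha_s^n\ln^{2n-2}s_4$. These are fixed by the Born cross section and its first derivatives. The results are analytical, and they apply to any pair of massive colorless particles produced in quark-antiquark annihilation.
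\end{abstract}

\section{Introduction}

A charged Higgs boson would be direct evidence for a scalar sector larger than that of the Standard Model. In two-Higgs-doublet models it can be produced at the LHC together with a $W$ boson \cite{LO}. The next-to-leading order (NLO) QCD corrections to the channel $b{\bar b}\to H^-W^+$ were calculated in Refs.~\cite{NLO}.

Beyond NLO, the transverse-momentum and rapidity distributions of the charged Higgs boson can be approximated by threshold resummation \cite{SCT} in single-particle-inclusive (1PI) kinematics \cite{LOS}. With $s_4$ the distance from threshold, there are soft terms $[\ln^k s_4/s_4]_+$ at leading power and collinear terms $\ln^k s_4$ at next-to-leading power (NLP). Kidonakis \cite{NK} resummed the soft terms for this process at next-to-leading-logarithm accuracy and included a leading collinear logarithm with a constant coefficient. Kidonakis and Tonero \cite{KT} later gave 1PI soft-gluon formulas for colorless final states through N$^3$LO, and 1PI corrections of that order have also been computed for $Z\gamma$ production \cite{KS}. Fourth-order results exist in invariant-mass kinematics \cite{Ahmed,gam4}.

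At NLP, the leading logarithms have been resummed for colorless final states in the invariant-mass variable \cite{NLPLL}, including rapidity distributions \cite{BLVW}. For Drell-Yan and Higgs production, subleading NLP logarithms have been predicted from a conjectured property of physical evolution kernels \cite{MV09}, and from an exponentiation whose coefficients are matched to fixed-order results \cite{NSV}. We know of no corresponding result in the variable $s_4$, or for a process with $t$-channel exchange.

In this paper we obtain two results. First, we show that the 1PI soft function is the fully differential soft function of Refs.~\cite{LMP,LZ}, evaluated at a point fixed by the $W$-boson momentum. This gives the soft corrections through N$^4$LO and corrects the kinematic dependence of the formulas in Ref.~\cite{KT}. Second, we derive the two highest towers of collinear logarithms to all orders, Eq.~(\ref{main}). The first tower corrects that of Ref.~\cite{NK}, and the second is new.

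For the collinear terms we use the pole-cancellation method of Vogt and collaborators \cite{Vogt,LAV}. As noted in Ref.~\cite{LAV}, for annihilation processes that method alone fixes only the leading logarithm. We show that the Low-Burnett-Kroll theorem \cite{LBK} supplies the condition that is missing for the next one.

Section 2 treats the soft corrections and Section 3 the collinear ones. In Section 4 we specialize to $H^-W^+$ cross sections and distributions and compare with earlier work. Section 5 contains our conclusions.

\section{Soft-gluon resummation for $b{\bar b}\to H^-W^+$}

\subsection{Kinematics and factorization}

We consider $b(p_1)+{\bar b}(p_2)\to H^-(p_3)+W^+(p_4)+X$ with five massless flavors. As in Ref.~\cite{NK}, let $s=(p_1+p_2)^2$, $t=(p_1-p_3)^2$, $u=(p_2-p_3)^2$, $t_1=t-m_H^2$, and $u_1=u-m_H^2$. The recoil momentum is $P=p_1+p_2-p_3$, and $s_4=P^2-m_W^2$.

The separation of leading power from NLP depends on what is held fixed. We always expand in $s_4$ at fixed, generic $t$ and $u$, and we define the following functions of $t$ and $u$:
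\begin{equation}
\begin{gathered}
s_0=s-s_4=m_H^2+m_W^2-t-u,\qquad q_1=m_W^2-u,\qquad q_2=m_W^2-t,\\
m_T^2=\frac{q_1q_2}{s_0},\qquad x=1-\frac{m_W^2}{m_T^2},\qquad \omega=\frac1{q_1}+\frac1{q_2}.
\end{gathered}
\end{equation}
They satisfy $2p_i\cdot P=q_i+s_4$ and $q_1-t_1=q_2-u_1=s_0$. At $s_4=0$ we have $m_T^2=m_W^2+p_T^2$ and $x=p_T^2/m_T^2$.

We normalize the partonic cross section as
\begin{equation}
F\equiv16\pi s^2\frac{d^2\hat\sigma}{dt\,du}=\sum_X\int d\Phi_X\,\overline{|{\cal M}|^2}\;\delta(s_4-2P\cdot k+k^2),
\label{Fdef}
\end{equation}
where $k$ is the total momentum of $X$. The last expression also defines the unsubtracted $F_\bare$ in $4-2\epsilon$ dimensions. At lowest order $F=B(t,u)\,\delta(s_4)$, with $B$ the averaged squared Born amplitude. We write $B_\bare$ for the same quantity including all virtual corrections and their infrared poles. The form of $B$ is not needed until Section 4.

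We set $\mu_F=\mu_R=\mu$ and $a=\alpha_s(\mu)/(4\pi)$, so that $da/d\ln\mu^2=-\epsilon a-\beta_0a^2-\beta_1a^3-\cdots$ with $\beta_0=(11C_A-2n_f)/3$. The bare coupling is $a_0=a(1-\beta_0a/\epsilon+\cdots)$. The Laplace transform of $F$ has the large-$\tau$ expansion
\begin{equation}
\tilde F=\int_0 ds_4\,e^{-\tau s_4}F=\tilde F_0\left[1+\frac{R}{\tau}+\cdots\right].
\label{Rdef}
\end{equation}
At each order in $a$, both $\tilde F_0$ and $R$ are polynomials in $L=\ln(\tau e^{\gamma_E}\mu\, m_T)$.

In the $\overline{\rm MS}$ scheme, $F_\bare=Z\otimes_1Z\otimes_2F$ with $dZ/d\ln\mu^2={\cal P}\otimes Z$, where ${\cal P}$ is the quark splitting function. Mixing with other channels affects the $b\bar b$ channel only at order $\tau^{-2}$. The rescaling $p_1\to zp_1$ gives, for any kernel $K$,
\begin{equation}
(K\otimes_1F)(s_4,t_1,u_1)=\int\frac{dz}{z}K(z)\,F\big(zs_4-(1-z)q_1,\,zt_1,\,u_1\big).
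\end{equation}
Put $z=1/(1+\xi)$, $N_i=\tau q_i$, and $\hat K(N)=\int_0^\infty d\xi\,e^{-N\xi}K(z)$. Then
\begin{align}
K\otimes_1\tilde F&=\int_0 d\xi\,e^{-N_1\xi}K(z)\,\tilde F\Big((1+\xi)\tau,\frac{t_1}{1+\xi},u_1\Big)\nonumber\\
&=\Big[\hat K(N_1)-\hat K'(N_1)\,(\tau\partial_\tau-t_1\partial_t)\Big]\tilde F+\cdots,
\label{conv}
\end{align}
up to terms of order $\tau^{-2}$. For the second leg, $N_1\to N_2$ and $t_1\partial_t\to u_1\partial_u$.

\subsection{The soft function}

In the rest frame of $P$, the energy of $X$ is at most $\sqrt{P^2}-m_W\le s_4/(2m_W)$, so all real radiation is soft. At leading power we may therefore use the standard factorization of soft radiation into Wilson lines $Y_1,Y_2$ along the incoming quarks \cite{Wilson}. We may also drop $k^2$ in Eq.~(\ref{Fdef}) and replace $P$ by the Born momentum $p_4$. This gives $\tilde F_{0,\bare}=B_\bare S_\bare$ with
\begin{equation}
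S_\bare=\frac1{N_c}\sum_X{\rm Tr}\,\big|\langle X|T[Y_2^\dagger Y_1]|0\rangle\big|^2\,e^{-2\tau p_4\cdot k}.
\label{Sdef}
\end{equation}

The fully differential soft function of Refs.~\cite{LMP,LZ} is the same sum with weight $e^{-ib\cdot k}$. It depends only on $\ln(-b^+b^-\mu^2e^{2\gamma_E}/4)$ and on $b_T^2/(b^+b^-)$. Equation (\ref{Sdef}) is its value at $b^\mu=-2i\tau p_4^\mu$. Since $p_4^+p_4^-=m_T^2$, the two arguments become $2L$ and $x$.

Reference \cite{LZ} works at $x<0$, whereas we need $0\le x<1$. From $k_T^2\le k^+k^-$ we get
\begin{equation}
2|{\bf p}_{4T}\cdot{\bf k}_T|\le\sqrt x\,(p_4^+k^-+p_4^-k^+).
\end{equation}
The expansion of Eq.~(\ref{Sdef}) in ${\bf p}_{4T}\cdot{\bf k}_T$ is thus a power series in $x$ that converges for $|x|<1$, and the same analytic function describes both signs of $x$.

By Eq.~(\ref{conv}), the leading-power counterterm is the product $\hat Z(N_1)\hat Z(N_2)$, whose logarithm consists of pure poles. Hence
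\begin{equation}
\tilde F_0=H\,S(L,x),\qquad H=B\,(1+ah_1+a^2h_2+\cdots),
\label{HS}
\end{equation}
where $\ln(H/B)$ and $\ln S$ are the $\epsilon^0$ terms of $\ln(B_\bare/B)$ and $\ln S_\bare$.

The soft function obeys $d\ln S/d\ln\mu^2=2AL-\gamma$, with cusp anomalous dimension $A=\sum A_na^n$ and soft anomalous dimension $\gamma=\sum\gamma_na^n$ \cite{LZ}. Evolving from $\mu_s=1/(\tau e^{\gamma_E}m_T)$, where $L=0$, we obtain the resummed cross section
\begin{equation}
\tilde F_0=H\exp\left\{\sum_{n\ge1}a^n(\mu_s)\,c_n(x)+\int_{\mu_s^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\left[A\big(a(\mu')\big)\ln\frac{\mu'^2}{\mu_s^2}-\gamma\big(a(\mu')\big)\right]\right\}.
\label{res}
\end{equation}
The first coefficients are \cite{LMP,LZ} $A_1=4C_F$, $\gamma_1=0$, and
\begin{align}
A_2&=C_FC_A\Big(\frac{268}9-8\zeta_2\Big)-\frac{40}9C_Fn_f,\nonumber\\
\gamma_2&=C_FC_A\Big(\frac{22}3\zeta_2+28\zeta_3-\frac{808}{27}\Big)+C_Fn_f\Big(\frac{112}{27}-\frac43\zeta_2\Big),\nonumber\\
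c_1&=C_F\big[2\zeta_2+4\Li_2(x)\big],\nonumber\\
c_2&=C_FC_A\Big(\frac{2428}{81}+\frac{67}9\zeta_2-\frac{22}9\zeta_3-30\zeta_4\Big)+C_Fn_f\Big(\frac49\zeta_3-\frac{10}9\zeta_2-\frac{328}{81}\Big)\nonumber\\
&\quad+A_2\Li_2(x)+4\beta_0C_F\big[\Li_3(x)-S_{1,2}(x)\big]\nonumber\\
&\quad-4C_FC_A\big[2\Li_4(x)+4S_{1,3}(x)+\Li_2^2(x)\big],
\end{align}
where $S_{n,p}$ are Nielsen polylogarithms. The function $c_3(x)$ is $S_3^{\rm F.D.}|_{\mu=\nu}$ in Eq.~(8) of Ref.~\cite{LZ}, and our $A_3$ and $\gamma_3$ are called $\Gamma_2^{\rm cusp}$ and $\gamma_2^s$ there. The four-loop anomalous dimensions are also known \cite{cusp4,gam4}.

\subsection{Expansion through N$^4$LO}

Write $\ln S=\sum a^nE_n$. The evolution equation becomes
\begin{equation}
\partial_LE_n=4A_nL-2\gamma_n+2\sum_{j=1}^{n-1}j\beta_{n-1-j}E_j,\qquad E_n\big|_{L=0}=c_n(x).
\end{equation}
With $f_n=\sum_{j=1}^{n-1}j\beta_{n-1-j}\,c_j(x)-\gamma_n$, its solution is
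\begin{align}
E_1&=2A_1L^2+c_1,\nonumber\\
E_2&=\tfrac43\beta_0A_1L^3+2A_2L^2+2f_2L+c_2,\nonumber\\
E_3&=\tfrac43\beta_0^2A_1L^4+\tfrac43(\beta_1A_1+2\beta_0A_2)L^3+(2A_3+4\beta_0f_2)L^2+2f_3L+c_3,\nonumber\\
E_4&=\tfrac85\beta_0^3A_1L^5+\big(\tfrac{10}3\beta_0\beta_1A_1+4\beta_0^2A_2\big)L^4\nonumber\\
&\quad+\tfrac43(\beta_2A_1+2\beta_1A_2+3\beta_0A_3+6\beta_0^2f_2)L^3\nonumber\\
&\quad+(2A_4+4\beta_1f_2+6\beta_0f_3)L^2+2f_4L+c_4 .
\label{En}
\end{align}

To return to momentum space, let $\ell=\ln[s_4/(\mu m_T)]$ and $\cD_k=\partial_{s_4}[\theta(s_4)\ell^{k+1}]/(k+1)$. In terms of the distributions of Ref.~\cite{NK}, with $\Lambda=\ln[m_H^2/(\mu m_T)]$,
\begin{equation}
\cD_k=\sum_{j=0}^k\binom kj\Lambda^{k-j}\left[\frac{\ln^j(s_4/m_H^2)}{s_4}\right]_++\frac{\Lambda^{k+1}}{k+1}\,\delta(s_4).
\label{Dk}
\end{equation}
Define
\begin{equation}
g(\lambda)=\frac{e^{\gamma_E\lambda}}{\Gamma(1-\lambda)}=\sum_ig_i\lambda^i=1-\frac{\zeta_2}2\lambda^2-\frac{\zeta_3}3\lambda^3+\frac{\zeta_4}{16}\lambda^4+\Big(\frac{\zeta_2\zeta_3}6-\frac{\zeta_5}5\Big)\lambda^5+\cdots.
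\label{gdef}
\end{equation}
Then $e^{\lambda L}/\tau$ is the transform of $g(\lambda)e^{-\lambda\ell}$, and $e^{\lambda L}$ is the transform of its $s_4$ derivative. If the $a^n$ term of $\tilde F_0/B$ is $\sum_jw_jL^j$, the soft corrections at that order are therefore
\begin{equation}
\begin{gathered}
F^{(n)}_{\rm soft}=a^nB\Big[C_\delta^{(n)}\delta(s_4)+\sum_{k=0}^{2n-1}C_k^{(n)}\cD_k\Big],\\
C_\delta^{(n)}=\sum_jj!\,g_jw_j,\qquad C_k^{(n)}=\frac{(-1)^{k+1}}{k!}\sum_i(k+1+i)!\,g_i\,w_{k+1+i}.
\end{gathered}
\label{Ck}
\end{equation}

Let $v_1=h_1+c_1$ and $v_2=h_2+h_1c_1+c_1^2/2+c_2$. The NLO coefficients are
\begin{equation}
C_1^{(1)}=4A_1,\qquad C_0^{(1)}=0,\qquad C_\delta^{(1)}=v_1-2\zeta_2A_1.
\label{NLOsoft}
\end{equation}
The NNLO coefficients are
\begin{align}
C_3^{(2)}&=8A_1^2,\qquad C_2^{(2)}=-4\beta_0A_1,\qquad C_1^{(2)}=4A_2+4A_1v_1-24\zeta_2A_1^2,\nonumber\\
C_0^{(2)}&=-2f_2+4\zeta_2\beta_0A_1+16\zeta_3A_1^2,\nonumber\\
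C_\delta^{(2)}&=v_2-2\zeta_2(A_2+A_1v_1)-\tfrac83\zeta_3\beta_0A_1+3\zeta_4A_1^2.
\end{align}
The N$^3$LO coefficients are
\begin{align}
C_5^{(3)}&=8A_1^3,\qquad C_4^{(3)}=-\tfrac{40}3\beta_0A_1^2,\qquad C_3^{(3)}=4w_4-80\zeta_2A_1^3,\nonumber\\
C_2^{(3)}&=-3w_3+80\zeta_2\beta_0A_1^2+160\zeta_3A_1^3,\nonumber\\
C_1^{(3)}&=4(A_3+2\beta_0f_2+A_2v_1+A_1v_2)-12\zeta_2w_4-\tfrac{320}3\zeta_3\beta_0A_1^2+60\zeta_4A_1^3,\nonumber\\
C_0^{(3)}&=-2(f_3+f_2v_1)+3\zeta_2w_3+8\zeta_3w_4-20\zeta_4\beta_0A_1^2+(192\zeta_5-160\zeta_2\zeta_3)A_1^3,
\end{align}
where
\begin{equation}
w_4=4A_1A_2+\tfrac43\beta_0^2A_1+2A_1^2v_1,\qquad w_3=4A_1f_2+\tfrac43(\beta_1A_1+2\beta_0A_2+\beta_0A_1v_1).
\end{equation}
At N$^4$LO, Eqs.~(\ref{En}) and (\ref{Ck}) give all eight plus distributions in terms of $h_1$, $h_2$, and $h_3$. The unknown function $c_4(x)$ multiplies only $\delta(s_4)$.

As a check, take $x=0$ and the Drell-Yan value $h_1=C_F(14\zeta_2-16)$ at $\mu^2=s_0$. The $C_F^3$ part of $C_0^{(3)}$ is then $12288\zeta_5-6144\zeta_2\zeta_3-4096\zeta_3$, which is the known inclusive result \cite{MV05}.

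\section{Collinear resummation}

We now calculate the function $R$ of Eq.~(\ref{Rdef}). Besides collinear factorization, the derivation takes two standard properties of perturbative QCD as inputs.

(i) The threshold expansion is given by the expansion by regions, with loop momenta that are hard, collinear to $p_1$ or $p_2$, or soft \cite{regions,LAV}.

(ii) The splitting function has the large-$z$ form \cite{split}
\begin{equation}
{\cal P}(z)=\frac{A}{(1-z)_+}+A_\delta\,\delta(1-z)+A_L\ln(1-z)+A_c+o(1),
\label{Pz}
\end{equation}
with $A_L=A_1^2a^2+O(a^3)$ and $A_c=-A_1a+O(a^2)$. Through three loops, which is all that our N$^3$LO formulas need, Eq.~(\ref{Pz}) is the result of explicit calculation.

Since all real radiation is soft, collinear virtualities are of order $s_4$ and soft ones are of order $s_4^2$. Each collinear loop thus gives a factor $s_4^{-\epsilon}$, and each soft loop or emission gives $s_4^{-2\epsilon}$. An NLP term contains at least one emission, so at order $a^n$ its transform is a sum of exponentials $e^{m\epsilon L}$ with $2\le m\le2n$. At leading power, $0\le m\le2n$. The exponents add in products, so the $a^n$ term of the ratio has the form
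\begin{equation}
R^{(n)}_\bare=\sum_{m=2}^{2n}r_{nm}(\epsilon)\,e^{m\epsilon L},
\label{regions}
\end{equation}
where the $r_{nm}$ are Laurent series in $\epsilon$ that depend on $t$ and $u$. We calculate the $m=2$ terms directly and constrain the others by the cancellation of poles.

\subsection{One soft gluon with any number of hard loops}

The $m=2$ terms have one real gluon and only hard loops. Low's argument requires the Ward identity, and a Taylor expansion in $k$ of the amplitude apart from its external-leg poles. Collinear and soft loops violate the second condition, but hard loops satisfy it by definition. The Ward identity holds separately for each non-integer power of $k$. Hard loops on the massless external legs are scaleless, and there is a single color structure. The Low-Burnett-Kroll theorem therefore applies to these terms at any loop order (see also Refs.~\cite{LBKloop}).

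Write $k=\alpha_1p_1+\alpha_2p_2+k_\perp$. In the form given in Ref.~\cite{shift}, the theorem states that through NLP the unpolarized squared amplitude is the eikonal factor times the nonradiative one, evaluated with $p_i\to(1-\alpha_i)p_i-k_\perp/2$. In our variables,
\begin{equation}
\overline{|{\cal M}|^2}=\frac{4g_s^2C_F}{\alpha_1\alpha_2s}\,B_\bare\big(t-\alpha_1t_1-P\cdot k_\perp,\;u-\alpha_2u_1-P\cdot k_\perp\big).
\label{LBKeq}
\end{equation}

Let $\langle f\rangle$ be the integral of $4g_s^2C_Ff/(\alpha_1\alpha_2s)$ over the one-gluon phase space in Eq.~(\ref{Fdef}). Define $c_\epsilon=e^{\epsilon\gamma_E}\Gamma(-\epsilon)/\Gamma(1-2\epsilon)=-1/\epsilon+O(\epsilon)$ and $M_T^2=(q_1+s_4)(q_2+s_4)/s$. Then
\begin{align}
\langle1\rangle&=\frac{2a_0A_1c_\epsilon}{s_4}\left(\frac{\mu^2M_T^2}{s_4^2}\right)^{\epsilon}{}_2F_1\Big(-\epsilon,-\epsilon;1-\epsilon;1-\frac{P^2}{M_T^2}\Big),\nonumber\\
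\langle\alpha_i\rangle&=\frac{a_0A_1c_\epsilon}{q_i+s_4}\left(\frac{\mu^2P^2}{s_4^2}\right)^{\epsilon}.
\label{ints}
\end{align}
The first line is the inverse transform, at fixed $P$, of the bare one-loop soft function in Eq.~(30) of Ref.~\cite{LMP}. For the second line, the integrand is proportional to $1/(p_i\cdot k)$. In the rest frame of $P$ the gluon energy is $s_4/(2\sqrt{P^2})$, and the angular integral is $\int d\Omega/(1-\cos\theta)=2^{1-2\epsilon}\pi^{1-\epsilon}\Gamma(-\epsilon)/\Gamma(1-2\epsilon)$.

To expand these integrals we use $M_T^2=m_T^2[1+s_4(\omega-1/s_0)+\cdots]$ and ${}_2F_1=1+O(\epsilon^2)$. The delta function gives $2P\cdot k_\perp=s_4-\alpha_1q_1-\alpha_2q_2$ to the required accuracy. In units of $a_0A_1(\mu^2m_T^2/s_4^2)^\epsilon$, and up to $O(\epsilon)$, the terms of order $s_4^0$ are then
\begin{equation}
\langle1\rangle\to\frac2{s_0}-2\omega,\qquad\langle\alpha_i\rangle\to-\frac1{q_i}\Big[\frac1\epsilon+\ln(1-x)\Big],\qquad\langle P\cdot k_\perp\rangle\to\ln(1-x).
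\end{equation}

Introduce the derivatives
\begin{equation}
D=\frac{t_1}{q_1}\partial_t+\frac{u_1}{q_2}\partial_u,\qquad D'=D-\partial_t-\partial_u=-s_0\Big(\frac{\partial_t}{q_1}+\frac{\partial_u}{q_2}\Big),
\end{equation}
and set
\begin{equation}
\kappa=D\ln B,\qquad\chi=D'\ln B.
\label{kappa}
\end{equation}
The transform of $(\mu^2m_T^2/s_4^2)^\epsilon$ is $\tau^{-1}e^{2\epsilon L}[1+O(\epsilon^2)]$. Expanding Eq.~(\ref{LBKeq}) and dividing by $B_\bare$, we find
\begin{equation}
R_\bare\big|_{m=2}=a_0A_1e^{2\epsilon L}\left[\frac1\epsilon D\ln B_\bare+\ln(1-x)\,D'\ln B_\bare+\frac2{s_0}-2\omega+\cdots\right].
\label{m2}
\end{equation}
The dots are positive powers of $\epsilon$ that multiply either $1$ or a first derivative of $\ln B_\bare$.

\subsection{Collinear counterterms}

With $\bar N=Ne^{\gamma_E}$, Eq.~(\ref{Pz}) gives $\hat{\cal P}(N)=-A\ln\bar N+A_\delta+(A+A_c-A_L\ln\bar N)/N+\cdots$. We insert this and Eq.~(\ref{conv}) into the evolution equation $d\tilde F/d\ln\mu^2=-\sum_i{\cal P}\otimes_i\tilde F$, which holds at finite $\epsilon$. Its $1/\tau$ term is
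\begin{equation}
\frac{dR}{d\ln\mu^2}=-A\,\nabla\ln\tilde F_0+\sum_{i=1}^2\frac{A_L\ln\bar N_i-A-A_c}{q_i},\qquad\nabla=\omega\,\tau\partial_\tau-D.
\label{RGE}
\end{equation}

For $\epsilon<0$ the coupling vanishes as $\mu\to0$, and the subtracted quantities tend to the bare ones. Define $G[f]=\int_0^{\mu^2}f\,d\mu'^2/\mu'^2$. In particular,
\begin{equation}
G\equiv G[A]=-\frac{aA_1}\epsilon+a^2\Big(\frac{\beta_0A_1}{2\epsilon^2}-\frac{A_2}{2\epsilon}\Big)+\cdots,\qquad G[A_L]=-\frac{a^2A_1^2}{2\epsilon}+\cdots.
\end{equation}
The leading-power evolution gives $\ln\tilde F_0=\ln(B_\bare S_\bare)+G\ln(\bar N_1\bar N_2)-2G[A_\delta]$. Since $G[AG]=G^2/2$, Eq.~(\ref{RGE}) integrates to
\begin{equation}
R=R_\bare-G\,\nabla\ln(B_\bare S_\bare)-\frac\eta2G^2+\sum_{i=1}^2\frac{G[A_L]\ln\bar N_i-G[A+A_c]}{q_i}.
\label{Rren}
\end{equation}
The kinematic derivatives needed here and below are
\begin{equation}
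\eta\equiv\nabla\ln(N_1N_2)=3\omega-\frac2{m_T^2},\qquad\nu\equiv D\ln s_0=\omega-\frac2{s_0},\qquad2\nabla L=\eta+\nu.
\label{etanu}
\end{equation}

\subsection{Cancellation of poles}

Assign to a monomial $a^n\epsilon^kL^j$ the \emph{depth} $d=2n+k-j$. Depth adds in products. At $\epsilon=0$ the leading and next-to-leading NLP logarithms have depths 1 and 2. A quantity is free of poles only if its part of each depth is free of poles.

We first show that the known terms in Eq.~(\ref{Rren}), namely Eq.~(\ref{m2}) and the counterterms, have depth at least $n$ at order $a^n$. By the evolution equations, the poles of $\ln B_\bare$ and $\ln S_\bare$ at order $a^n$ are no higher than $\epsilon^{-n-1}$. The coefficient of that highest pole is a constant fixed by $A_1$ and $\beta_0$, and in $\ln S_\bare$ the variable $L$ enters only through $\epsilon L$. Any derivative with respect to $t$, $u$, or $\ln\tau$ therefore has poles no higher than $\epsilon^{-n}$. The same bound holds for $G$. Finally, $A_L$ and $A+A_c$ start at order $a^2$, so $G[A_L]$ and $G[A+A_c]$ have poles no higher than $\epsilon^{-n+1}$. Each known term is thus of the form $a^n\epsilon^{-n}$ times a power series in $\epsilon$ and $\epsilon L$, as claimed.

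Next consider the unknown terms of Eq.~(\ref{regions}), those with $3\le m\le2n$. Their part of depth $d$ is
\begin{equation}
a^n\epsilon^{d-2n}\,\psi(y),\qquad\psi(y)=\sum_{m=3}^{2n}\psi_me^{my},\qquad y=\epsilon L,
\end{equation}
where $\psi_m$ is the coefficient of $\epsilon^{d-2n}$ in $r_{nm}$. Suppose that $d\le2$ and $d<n$. No known term has this depth, so finiteness of $R$ requires $\psi(y)=O(y^{2n-d})$. In particular,
\begin{equation}
\sum_{m=3}^{2n}m^j\psi_m=0,\qquad j=0,\dots,2n-3.
\end{equation}
These are $2n-2$ equations for $2n-2$ unknowns, with nonzero Vandermonde determinant. Hence $\psi=0$.

It follows that \emph{$R$ has no terms of depth $d\le2$ at any order $n\ge3$, and none of depth $d\le1$ at order $n=2$.} Only the first order and the depth-2 part of the second order remain to be calculated.

At order $a$, the pole of Eq.~(\ref{m2}) cancels against the counterterm $-aA_1\kappa/\epsilon$ and leaves
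\begin{equation}
R^{(1)}=2A_1\kappa L+\rho_1,\qquad\rho_1=4C_F\left[\frac2{s_0}-2\omega+\chi\ln\frac{m_W^2}{m_T^2}\right].
\label{rho1}
\end{equation}

At order $a^2$ we need the one-loop double poles $-aA_1(\mu^2/s_0)^\epsilon/\epsilon^2$ in $\ln B_\bare$ and $aA_1e^{2y}/\epsilon^2$ in $\ln S_\bare$. They give
\begin{equation}
D\ln B_\bare=\kappa+\frac{aA_1\nu}\epsilon+\cdots,\qquad\nabla\ln S_\bare=\frac{aA_1(\eta+\nu)}\epsilon\,e^{2y}+\cdots.
\end{equation}
In units of $a^2/\epsilon^2$, the known depth-2 contributions to Eq.~(\ref{Rren}) are the following.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Term & Contribution\\ \hline
$R_\bare|_{m=2}$ & $(A_1^2\nu-\beta_0A_1\kappa)\,e^{2y}$\\
$-G\,\nabla\ln S_\bare$ & $A_1^2(\eta+\nu)\,e^{2y}$\\
$-G\,\nabla\ln B_\bare$ & $\beta_0A_1\kappa/2-A_1^2\nu$\\
$-\eta\,G^2/2$ & $-A_1^2\eta/2$\\
$G[A_L]\sum_i\ln\bar N_i/q_i$ & $-A_1^2\omega y/2$
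\end{tabular}
\end{center}
With $J=A_1^2(\eta+2\nu)-\beta_0A_1\kappa$, their sum together with the unknown terms is
\begin{equation}
\psi_3e^{3y}+\psi_4e^{4y}+Je^{2y}-\tfrac12J-\tfrac12A_1^2\omega y.
\end{equation}
The coefficients of $y^0$ and $y^1$ must vanish, which fixes
\begin{equation}
\psi_3=-\tfrac12A_1^2\omega,\qquad\psi_4=\tfrac12(A_1^2\omega-J).
\label{psi}
\end{equation}
The coefficient of $y^2$ is $\rho_2=(9\psi_3+16\psi_4+4J)/2=7A_1^2\omega/4-2J$. By Eq.~(\ref{etanu}),
\begin{equation}
\rho_2=C_F^2\left[\frac{64}{m_T^2}+\frac{128}{s_0}-132\,\omega\right]+8\beta_0C_F\kappa.
\label{rho2}
\end{equation}
We conclude that, to all orders,
\begin{equation}
R=a\,(8C_F\kappa L+\rho_1)+a^2\rho_2L^2+\sum_{n\ge2}a^n\,O(L^{2n-3}).
\label{Rfinal}
\end{equation}

\subsection{The resummed collinear corrections}

From Eq.~(\ref{En}), $\tilde F_0=B\,e^{2A_1aL^2}(1+\tfrac43\beta_0A_1a^2L^3)$ up to terms of depth 2 or more. We multiply this by $R/\tau$ and invert. Since $g_1=0$ in Eq.~(\ref{gdef}), the inversion at this accuracy is $L^j/\tau\to(-\ell)^j$. The terms of order $s_4^0$ in the cross section are therefore
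\begin{equation}
\boxed{\;F_{\rm coll}=B\,e^{8C_Fa\ell^2}\left[-8C_F\kappa\,a\ell+a\rho_1+a^2\rho_2\ell^2+\frac{128}3\beta_0C_F^2\kappa\,a^3\ell^4\right]\;}
\label{main}
\end{equation}
up to terms $a^n\ell^j$ with $n\ge2$ and $j\le2n-3$. The process enters only through $B$, $\kappa$, and $\chi$, so no virtual correction is needed. The first three orders are
\begin{align}
F_{\rm coll}^{(1)}&=aB\left[-8C_F\kappa\,\ell+\rho_1\right],\nonumber\\
F_{\rm coll}^{(2)}&=a^2B\left[-64C_F^2\kappa\,\ell^3+(8C_F\rho_1+\rho_2)\,\ell^2+O(\ell)\right],\nonumber\\
F_{\rm coll}^{(3)}&=a^3B\left[-256C_F^3\kappa\,\ell^5+\Big(32C_F^2\rho_1+8C_F\rho_2+\frac{128}3\beta_0C_F^2\kappa\Big)\ell^4+O(\ell^3)\right].
\label{collfo}
\end{align}
The first line is the complete NLP term at NLO.

The derivation covers the inclusive Drell-Yan process as the special case $p_3=0$, $m_W=M$, and this provides two checks. In that case $q_1=q_2=s_0=m_T^2=M^2$ and $\kappa=0$, so $\rho_1=-8C_F/M^2$ and $\rho_2=-72C_F^2/M^2$. The usual coefficient function is $\Delta(z)=M^2F/B$ with $s_4=M^2(1-z)/z$. At $\mu=M$, and with $l=\ln(1-z)$, we have $\ell=l+(1-z)+\cdots$ and $M^2/s_4=1/(1-z)-1$. Adding Eq.~(\ref{collfo}) to the re-expanded soft terms gives
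\begin{align}
\Delta\big|_{\rm NLP}&=aC_F(-16l+8)+a^2\left[-128C_F^2l^3+(248C_F^2+16\beta_0C_F)\,l^2+\cdots\right]\nonumber\\
&\quad+a^3\left[-512C_F^3l^5+\Big(1728C_F^3+\frac{640}3\beta_0C_F^2\Big)l^4+\cdots\right].
\end{align}
Here $248=384-136$ and $1728=2560-832$, where the negative numbers come from Eq.~(\ref{collfo}). This agrees with the exact NNLO result \cite{HvNM} and with the third-order prediction of Ref.~\cite{MV09}. Neither was used in the derivation.

The second check concerns a single region. The coefficient $\psi_3$ belongs to the collinear loop, which we did not calculate. Equation (\ref{psi}) predicts that it contributes $-16C_F^2a^2/\epsilon^2$ to the bare $\Delta$. This is the value found by direct calculation in Eq.~(2.52) of Ref.~\cite{BLVW}, after integration over rapidity.

\subsection{Channels with an incoming gluon}

The $g\bar b$ and $bg$ channels start at NLP, and the same argument reduces them to the Drell-Yan case. Let $R_g=\tilde F_{g\bar b}/\tilde F_0$. Collinear factorization gives
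\begin{equation}
R_{g,\bare}=\frac{\hat Z_{gg}(N_1)}{\hat Z_{qq}(N_1)}\,R_g+\frac{\hat Z_{qg}(N_1)}{\hat Z_{qq}(N_1)},
\end{equation}
which is the Drell-Yan relation at Mellin moment $N_1$. We have omitted terms containing the loop-induced amplitude for $gg\to H^-W^+$. That amplitude brings a factor of $a$ with no pole, so these terms have depth at least 3.

The $m=2$ term comes from one soft antiquark, with squared amplitude $g_s^2T_FB_\bare/(p_1\cdot k)$ and $T_F=1/2$. Its integral is proportional to $\langle\alpha_1\rangle$ in Eq.~(\ref{ints}). Its contribution to $R_{g,\bare}$ thus depends on the kinematics only through $N_1^{-1}(\mu m_W\tau)^{2\epsilon}$. This equals the Drell-Yan factor $N_1^{-1}(\mu N_1/M)^{2\epsilon}$ if we choose $M=q_1/m_W$.

The difference of the two bare ratios then contains only $3\le m\le2n$. The factor $\hat Z_{gg}/\hat Z_{qq}=1+O(a)$ has no terms of negative depth. By induction on $n$, the Vandermonde argument shows that the difference of the subtracted ratios has no terms of depth $d\le2$. For the two highest towers, therefore,
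\begin{equation}
\tilde F_{g\bar b}=\tilde F_0\left.\frac{\Delta_{qg}(N_1)}{\Delta_{q\bar q}(N_1)}\right|_{M=q_1/m_W},
\end{equation}
and likewise for $bg$ with $1\to2$. The Drell-Yan coefficient functions on the right are known through N$^3$LO \cite{HvNM,DDM}, and their leading tower is known to all orders \cite{LAV}.

\section{Cross sections and charged Higgs distributions}

The distribution in the transverse momentum $p_T$ and rapidity $Y$ of the charged Higgs boson, at collider energy $\sqrt{S_{pp}}$, is
\begin{equation}
\frac{d^2\sigma}{dp_T\,dY}=\frac{p_T}{8\pi S_{pp}}\sum_{i,j}\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,\phi_i(x_1)\,\phi_j(x_2)\,F_{ij}(s_4,t,u).
\end{equation}
Here $\phi_i$ are the parton distributions, $s=x_1x_2S_{pp}$, $t_1=-x_1[S_{pp}(m_H^2+p_T^2)]^{1/2}e^{-Y}$, and $u_1=-x_2[S_{pp}(m_H^2+p_T^2)]^{1/2}e^{Y}$. Integrating over $p_T$ and $Y$ gives the total cross section.

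When the bottom Yukawa coupling is neglected, only top-quark exchange contributes at lowest order, and
\begin{equation}
B=\frac{\pi^2\alpha^2m_t^4\cot^2\beta}{3\sin^4\theta_W\,m_W^4}\,\frac{{\cal N}}{(t-m_t^2)^2},\qquad{\cal N}=m_W^2s_0+q_1q_2.
\end{equation}
This is the Born factor of Ref.~\cite{NK} if the $t_1$ in its denominator is read as the top-quark propagator $t-m_t^2$. Equation (\ref{kappa}) gives
\begin{align}
\kappa&=\frac{t_1}{q_1}\left[\frac2{m_t^2-t}-\frac{q_1+m_W^2}{\cal N}\right]-\frac{u_1}{q_2}\,\frac{q_2+m_W^2}{\cal N},\nonumber\\
\chi&=-\frac{s_0}{q_1}\left[\frac2{m_t^2-t}-\frac{q_1+m_W^2}{\cal N}\right]+\frac{s_0}{q_2}\,\frac{q_2+m_W^2}{\cal N}.
\end{align}
With these expressions, Eq.~(\ref{main}) is fully explicit for $H^-W^+$ production.

The soft terms also need the virtual corrections. The one-loop amplitude \cite{NLO} determines $h_1$, and with it all NNLO plus distributions and the four highest at N$^3$LO and N$^4$LO. The remaining ones need $h_2$ or $h_3$, which to our knowledge have not been calculated for this process. For the Drell-Yan-type production of $H^+H^-$ studied in Ref.~\cite{KT}, the $h_n$ follow from the known quark form factor \cite{FF}, so all plus distributions through N$^4$LO are determined.

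We now compare with Ref.~\cite{NK}. After the conversion (\ref{Dk}), our two highest plus distributions agree with those given there at each order. The collinear terms do not. By Eq.~(\ref{main}), the leading collinear logarithm is $-\kappa s_4/2$ times the leading soft one. Expanding the formulas of Ref.~\cite{NK} at fixed $t$ and $u$ gives instead the factor $s_4(m_W^2/{\cal N}-1/m_H^2)$. For example, as $t$ and $u$ approach the production threshold $t=u=-m_Hm_W$,
\begin{equation}
-\frac\kappa2\to\frac{m_H}{m_W}\left[\frac1{m_t^2+m_Hm_W}-\frac{m_H+2m_W}{2m_W(m_H+m_W)^2}\right].
\end{equation}
For a very heavy charged Higgs boson this tends to $+1/(2m_W^2)$, while the earlier coefficient tends to $-1/(2m_H^2)$. The two differ in sign and in their mass scale. The appearance of $m_W^2$ also shows that the threshold expansion should be matched to fixed order before it is used at large $s_4$.

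Finally we compare with Ref.~\cite{KT}, for Drell-Yan-type production of two particles of mass $m$ at $\mu^2=s$. From Eqs.~(\ref{Dk}) and (\ref{NLOsoft}), the coefficient of $(\alpha_s/\pi)\,B\,\delta(s_4)$ is
\begin{equation}
C_F\left[\frac12\ln^2\frac{t_1u_1}{m^4}+\Li_2\Big(1-\frac{m^2s}{t_1u_1}\Big)+2\zeta_2-4\right].
\end{equation}
This one-loop dilogarithm is familiar from the initial-state dipole in heavy-quark production \cite{HQ}. Equation (2.23) of Ref.~\cite{KT}, with the constant $V_1$ specified there, has $\frac12\ln^2(t_1/u_1)$ in its place. The two agree at the production threshold but not in general. At $t_1=u_1$ the missing term is $C_F\Li_2(1-4m^2/s)$, which grows to $C_F\zeta_2$ at large $p_T$.

Through $v_1$ this difference enters the plus distributions from $\cD_1$ down at NNLO, and from $\cD_3$ down at N$^3$LO. It cannot be removed by adjusting the NLO constant alone, because $f_2$ and $f_3$ also depend on $x$.

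\section{Conclusions}

We have shown that the 1PI soft function for $b\bar b\to H^-W^+$ is the fully differential soft function at $x=p_T^2/(p_T^2+m_W^2)$. This expresses all soft-gluon plus distributions through N$^4$LO, with their full kinematic dependence, in terms of the virtual corrections.

We have also summed the leading and next-to-leading collinear logarithms to all orders. The derivation uses collinear factorization, the expansion by regions, and the large-$z$ form of the splitting function. Its result depends on the process only through the Born cross section and its first derivatives, and it reproduces the known Drell-Yan coefficients as a special case. Both results hold for any pair of massive colorless particles produced in quark-antiquark annihilation. We have not evaluated the hadronic cross sections numerically.

\end{document}
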